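# The Critical Magnetic Field of the Nonlinear BCS-Equation at Zero Temperature

Claude

*Autonomous unpublished manuscript*

## I. Introduction

We study the BCS ground state of a two dimensional electron gas in a constant magnetic field $B>0$. Its gap function $\Delta(x,y)$ solves
$$\Delta(x,y)=-\lambda V(x-y)\,\alpha_\Delta(x,y),\qquad \alpha_\Delta=\big[\mathbf 1(H_\Delta<0)\big]_{12},\qquad H_\Delta=\begin{pmatrix}h&\Delta\\ \Delta^*&-\bar h\end{pmatrix},\tag{I.1}$$
where $h$ is the Landau Hamiltonian minus the chemical potential $\mu>0$, and $-\lambda V$ is an attractive, short range, rotation invariant potential. The function $\Delta$ may be any magnetically periodic kernel, of arbitrary period and amplitude.

Let $T_c$ be the critical temperature without field and let $d>0$ be the distance from $\mu$ to the nearest Landau level. With Euler's constant $\gamma$, put
$$B_*=\pi^2e^{-\gamma}\,\frac{T_c^2}{\mu},\qquad \varphi=\frac{B^{3/2}}{2\sqrt{\pi\mu}\;d}\,.\tag{I.2}$$
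For bounded $\varphi$, and up to errors which vanish for small $\lambda$ and $B$, we prove the following (Theorem IV.2):

- If $\log(B/B_*)<\varphi$, the ground state is superconducting and (I.1) has a solution $\Delta\ne0$.
- If $\log(B/B_*)>\max\{\varphi,\pi-2\}$, the normal state is the unique minimizer of the BCS energy.
- If $\log(B/B_*)>\max\{\varphi,2\pi-4\}$, the only solution of (I.1) is $\Delta=0$.

Thus, away from the Landau levels, superconductivity disappears between $B_*$ and $3.14\,B_*$, and all nonzero solutions are gone at $9.81\,B_*$. Above $3.14\,B_*$ superconductivity survives in narrow windows around the levels, and the theorem gives their asymptotically exact width.

Lehmann [L] derived a BCS-equation with magnetic field and obtained from it a critical field $B_c=const\,\Delta_0$, where $\Delta_0$ is the gap without field. He inserts a gap term which gives both electrons of a pair the same Landau energy, approximates a $\delta$-sequence by its limit, and excludes fields for which $\mu$ is close to a level. We make none of these simplifications, and the answer changes. Since $\Delta_0\approx\pi e^{-\gamma}T_c$, one has $B_*\approx e^\gamma\Delta_0^2/\mu$, which is smaller than $\Delta_0$ by a factor exponentially small in $1/\lambda$. The reason is that the energies of two paired electrons typically differ by $\sqrt{\mu B}$. It is this scale, not $B$, which cuts off the Cooper logarithm.

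The value $B_*$ is the one predicted by the linearized quasiclassical theory of Helfand and Werthamer [HW]. That Landau quantization restores pairing above it is also known in physics [GG, RT, MAN, B]. On the rigorous side, Frank, Hainzl and Langmann [FHL] computed the shift of $T_c$ in a weak field for the linearized equation, and Deuchert, Hainzl and Maier [DHM] did so for the nonlinear functional. These results locate the transition only near $T_c$. Chenn and Sigal [CS] constructed vortex lattices and studied the stability of the normal state, without locating the transition. We know of no earlier rigorous determination of the critical field of (I.1), even up to a constant factor.

The difficulty is that $\Delta_0$ is much larger than the level spacing $B$, so that one cannot expand in $\Delta$. Instead we show that, for every $\Delta$, the nonlinear problem is bounded by the linear one plus an explicit contribution of pairs whose electrons lie on opposite sides of the Fermi energy. This contribution accounts for the constants $\pi-2$ and $2\pi-4$.

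For $1<B/B_*<e^{\pi-2}$ we exclude only solutions of small amplitude, so a first order transition in that interval is not ruled out. As in [FHL, DHM], we work within BCS theory, with a fixed field and without Hartree, exchange and Zeeman terms. The many body perturbation theory of [L] is not considered.

Section II computes how a Cooper pair is distributed over the Landau levels. Section III contains the nonlinear inequalities, and in Section IV the two are combined.

## II. The Pair Weights of the Landau Levels

We set $e=\hbar=m=1$, $\Pi=-i\nabla-\frac B2(-x_2,x_1)$ and $h=\frac12\Pi^2-\mu$. The eigenvalues of $h$ are $\varepsilon_n=B(n+\frac12)-\mu$, with projections ([L], Lemma II.2)
$$P_n(x,y)=\tfrac B{2\pi}e^{i\Phi(x,y)}\,l_n\big(\tfrac B2|x-y|^2\big),\qquad \Phi(x,y)=\tfrac B2(x_2y_1-x_1y_2),$$
where $l_n(\xi)=L_n(\xi)e^{-\xi/2}$ is the Laguerre function. A bar denotes complex conjugation. Let $n_0$ be a level with $|\varepsilon_{n_0}|=d$, so that
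$$|\varepsilon_n|\ge\tfrac B2|n-n_0|.\tag{II.1}$$
We abbreviate $\omega=2\sqrt{\mu B}$. The potential $V\ge0$ is radial, bounded and compactly supported. It acts on kernels as multiplication by $V(x-y)$. Constants may depend on $V$ and $\mu$.

The magnetic translations $(U_a\psi)(x)=e^{i\Phi(x,a)}\psi(x-a)$ commute with $\Pi$. Fix a lattice whose cell carries a flux in $2\pi\mathbb Z$. No constant will depend on this lattice. An operator on $L^2(\mathbb R^2)\oplus L^2(\mathbb R^2)$ is *periodic* if it commutes with $U_a\oplus\bar U_a$ for all lattice vectors $a$. Periodic operators decompose into Bloch fibers, in which every Landau level is finite dimensional. We write $\tau$ for the trace per unit area, $\|X\|^2=\tau(X^*X)$, and $\|X\|_\infty$ for the operator norm.

A *periodic kernel* is the upper right block of such an operator. It has the form
$$f(x,y)=e^{i\Phi(x,y)}f_y(x-y),\qquad \|f\|^2=\operatorname{av}_y\|f_y\|_{L^2}^2,$$
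where $\operatorname{av}$ is the average over a cell. For fixed $z$, the function $\Psi(y)=f_y(z)$ satisfies $\Psi(y)=e^{2i\Phi(y,a)}\Psi(y-a)$. We call such functions *pair fields*, put $\|\Psi\|^2=\operatorname{av}|\Psi|^2$, and let them act by multiplication. For kernels and pair fields alike, $X_{nm}=P_nX\bar P_m$.

A pair field decomposes into the Landau levels $j=0,1,\dots$ of the field $2B$. Let $p_j$ be the squared norm of its $j$-th component. The weights in the next lemma are familiar from the linear theory, see [MAN].

**Lemma II.1 (Pair Weights):** For every pair field,
$$\|\Psi_{nm}\|^2=\frac B{2\pi}\sum_jp_j\,w^j_{nm},\qquad w^j_{nm}=\int_0^\infty l_n(\xi)\,l_m(\xi)\,l_j(2\xi)\,d\xi .\tag{II.2}$$
The weights are nonnegative, $\sum_mw^j_{nm}=1$, and
$$w^j_{nm}\le \frac{C}{\sqrt{n+m+1}},\qquad w^j_{nn}\le w^0_{nn}=\frac{1+o(1)}{2\sqrt{\pi n}},\qquad \sum_mw^0_{nm}|m-n|\le C\sqrt{n+1}.\tag{II.3}$$

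**Proof:** $\|\Psi_{nm}\|^2$ is the quadratic form of the kernel $P_n(x,y)P_m(x,y)$. A kernel $e^{2i\Phi(x,y)}k(|x-y|)$ acts on the $j$-th level of the field $2B$ as the number $\int k(|x|)\,l_j(B|x|^2)\,dx$. This gives (II.2). The generating function of the $l_n$ then yields
$$\sum_{n,m,j}w^j_{nm}s^nt^mz^j=\frac1{2-s-t-z(s+t-2st)}\,.\tag{II.4}$$
At $t=1$ one obtains $\sum_mw^j_{nm}=1$.

Let $R$ be the rotation of $\mathbb C^2$ by $\pi/4$ and $M=\operatorname{diag}(z,1)\,R\operatorname{diag}(s,t)R^{-1}$. Twice the right side of (II.4) equals $\det(1-M)^{-1}=\sum_k\operatorname{Tr}\operatorname{Sym}^kM$. Hence $w^j_{nm}=0$ for $j>n+m$, and otherwise $2w^j_{nm}$ is the squared modulus of a matrix element of $\operatorname{Sym}^{n+m}R$ in the normalized monomial basis. By [HaS], Theorem 2.1, such matrix elements of a rotation by $\vartheta$ in $\operatorname{Sym}^k$ are at most $C|\sin2\vartheta|^{-1/2}(k+1)^{-1/4}$ in modulus. This proves positivity and the first bound.

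Put $s=\sqrt\zeta e^{i\vartheta}$, $t=\sqrt\zeta e^{-i\vartheta}$ in (II.4) and average over $\vartheta$. The result is
$$\sum_{n,j}w^j_{nn}\zeta^nz^j=\tfrac12(1-\zeta)^{-1/2}(1-z^2\zeta)^{-1/2}.$$
So $w^j_{nn}$ vanishes for odd $j$, and $w^{2i}_{nn}=\frac124^{-n}\binom{2i}i\binom{2n-2i}{n-i}\le\frac124^{-n}\binom{2n}n$. This is the second bound.

Finally, $\sum_mw^0_{nm}t^m=(2-t)^{-n-1}$ generates a distribution with mean $n+1$ and variance $2(n+1)$, which gives the third. $\blacksquare$

Let $\chi_j$ be the normalized Hermite functions, with $\chi_0(x)^2=\pi^{-1/2}e^{-x^2}$. A prime on a sum means that the term $n=m=n_0$ is omitted.

**Lemma II.2 (Weak Field Limit):** Let $F(s,s')$ have bounded support, be continuous outside a closed null set, and obey $|F|\le C/(|s|+|s'|)$. Put
$$\Sigma_j(F)=\frac B\omega{\sum_{n,m}}'w^j_{nm}F\Big(\frac{\varepsilon_n}\omega,\frac{\varepsilon_m}\omega\Big),\qquad I_j(F)=\iint F(s,s')\,\chi_j(s-s')^2\,ds\,ds'.$$
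As $B\to0$, one has $\Sigma_j(F)\to I_j(F)$ for each $j$, and
$$\limsup_{B\to0}\ \sup_j\Sigma_j(F)\le\max\big\{0,\ \sup_jI_j(F)\big\}.\tag{II.5}$$

**Proof:** On the support of $F$, (II.3) gives $w^j_{nm}\le CB/\omega$. By (II.1), the region $|s|+|s'|\le\eta$ therefore contributes at most $C\eta$, uniformly in $j$ and $B$. So we may assume that $F$ is bounded.

For $k\ge j$, expanding (II.4) at $s=\zeta e^{i\vartheta}$, $t=\zeta e^{-i\vartheta}$ gives
$$\sum_{n+m=k}w^j_{nm}e^{i\vartheta(n-m)}=\tfrac12\cos^{k-2j}\vartheta\;\sum_{i=0}^j\binom ji\binom{k-j+i}i(-\sin^2\vartheta)^i .$$
Take $\vartheta=pB/\omega$. On the support of $F$ we have $k\vartheta^2\to p^2/2$ uniformly. For fixed $j$ the right side thus tends to
$$\tfrac12e^{-p^2/4}L_j(p^2/2)=\tfrac12\int e^{ipx}\chi_j(x)^2dx .$$
As $k$ varies, $s+s'$ runs through a grid of spacing $B/\omega$. Lévy's continuity theorem now gives $\Sigma_j(F)\to I_j(F)$.

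For (II.5) it remains to treat large $j$. We use
$$|l_n(\xi)|\le\min\big\{1,\;C(n\min\{\xi,1\})^{-1/4}\big\},$$
see [Sz], (7.6.8) and Theorem 8.91.2. Let $\mathcal I=\{n:|\varepsilon_n|\le C\omega\}$ cover the support of $F$, and put $k=\sum_{n\in\mathcal I}l_n$. Then $\int k^2=|\mathcal I|\le CB^{-1/2}$, and $|k(\xi)|\le C|\mathcal I|(B/\xi)^{1/4}$ for $\xi\le1$. Splitting the integral at $\xi=j^{-1/3}$, we find
$$\sum_{n,m\in\mathcal I}w^j_{nm}=\int_0^\infty k(\xi)^2\,l_j(2\xi)\,d\xi\le C|\mathcal I|\,j^{-1/6}.$$
Hence $|\Sigma_j(F)|\le Cj^{-1/6}$ uniformly in $B$. $\blacksquare$

Since the interaction has nonzero range, we also need a bound for general kernels.

**Lemma II.3 (Short Range Kernels):** Let $\Delta=V^{1/2}f$ and $K\ge1$. For small $B$,
$$\sum_{|\varepsilon_n|,|\varepsilon_m|\le8K\omega}\frac{\|\Delta_{nm}\|^2}{|\varepsilon_n|+|\varepsilon_m|}\le C_K(1+\varphi)\|f\|^2 .\tag{II.6}$$
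For $\eta\le\frac12$, the terms with $(n,m)\ne(n_0,n_0)$ and $\min\{|\varepsilon_n|,|\varepsilon_m|\}\le\eta\omega$ contribute at most $C_K\big(\eta\log\frac1\eta+o(1)\big)\|f\|^2$ as $B\to0$.

**Proof:** Put $T_z=e^{-iz\cdot\Pi}$ and $\Psi_z(y)=f_y(z)$. Then $\Delta=\int V^{1/2}(z)\,T_z\Psi_z\,dz$. One has
$$T_zhT_z^*=h+Bz^\perp\!\cdot\Pi+\tfrac12B^2|z|^2,$$
with $z^\perp$ a rotation of $z$ by a right angle, and $\|P_n\Pi\|_\infty\le C$ for the levels in (II.6). So $G=1+i(h-\varepsilon_n)/B$ satisfies $\|P_nT_zG\|_\infty\le C$ for $z\in\operatorname{supp}V$. By Lemma II.1,
$$\|P_nT_z\Psi_z\bar P_m\|^2\le C\sum_{n'}\frac{\|(\Psi_z)_{n'm}\|^2}{1+(n'-n)^2}\le CB^{3/2}\|\Psi_z\|^2 .$$
Integration over $z$ gives $\|\Delta_{nm}\|^2\le CB^{3/2}\|f\|^2$. The term $n=m=n_0$ is therefore at most $C\varphi\|f\|^2$. The other terms are summed using (II.1). $\blacksquare$

## III. Quadratic Bounds for the Nonlinear Problem

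Put $H_0=h\oplus(-\bar h)$, $\Gamma_0=\mathbf 1(H_0<0)$ and $S_0=1-2\Gamma_0$. The projection $\Gamma_0$ is the normal state. For an operator $X$, let $X^c=\frac12(X+S_0XS_0)$ and $X^a=X-X^c$ be the parts which commute and anticommute with $S_0$. The $(n,m)$ block of $X_{12}$ belongs to $X^a$ if $\varepsilon_n\varepsilon_m>0$, and to $X^c$ if $\varepsilon_n\varepsilon_m<0$.

For a periodic $0\le\Gamma\le1$, write $Q=\Gamma-\Gamma_0$ and $\alpha=\Gamma_{12}$. The inequality $\Gamma^2\le\Gamma$ reads
$$Q^2\le S_0Q^c,\tag{III.1}$$
with equality for projections, compare [BBHS]. We call $\Gamma$ a *state* if $\tau(|H_0|S_0Q^c)<\infty$. Its BCS energy per unit area, relative to the normal state, is
$$\mathcal F(\Gamma)=\tau(|H_0|S_0Q^c)-\lambda\|V^{1/2}\alpha\|^2 .\tag{III.2}$$
The first term is $\tau(H_0Q)$, written as the trace of a positive operator. Gap functions are periodic kernels with $\|\Delta\|<\infty$, and $W=H_\Delta-H_0$.

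For $\kappa\in\{1,2\}$, a *$\kappa$-pair* consists of periodic self-adjoint operators $Y$ and $N=N^c$ such that $\tau(|H_0|N)<\infty$ and
$$\|Y^a\|_\infty\le1,\qquad 0\le S_0Y^c\le\kappa N,\qquad (Y^a)^2+\kappa^{-1}(Y^c)^2\le N .\tag{III.3}$$
We put
$$\mathcal E(\Delta;Y,N)=-\tau(WY)-\tau(|H_0|N).$$
Taking the commuting part of (III.1) shows that $(Q,S_0Q^c)$ is a $1$-pair for every state. This will control minimizers. General solutions of (I.1) require a different pair.

**Lemma III.1 (Spectral Projections):** For every gap function, $\Gamma_\Delta=\mathbf 1(H_\Delta<0)$ is a state. With $Q=\Gamma_\Delta-\Gamma_0$, the operators
$$Y=Q-\tfrac12Q^3+\tfrac12S_0Q^2,\qquad N=Q^2-\tfrac12Q^4$$
form a $2$-pair, and $-\frac12\tau(WQ)\le\mathcal E(\Delta;Y,N)$.

**Proof:** We work in one Bloch fiber, where $W$ is Hilbert-Schmidt and $H_0$ and $H=H_\Delta$ have compact resolvent. Take matrix elements between eigenvectors of $H_0$ on the left and of $H$ on the right, with eigenvalues $E^0_i$ and $E_k$. Then $Q_{ik}\ne0$ only if exactly one of $E_i^0,E_k$ is negative, and in that case
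$$W_{ik}=-(|E^0_i|+|E_k|)\,Q_{ik}.$$
So $H_0Q$ and $HQ$ are Hilbert-Schmidt, with norms at most that of $W$. In particular $\Gamma_\Delta$ is a state. With $t_r=\operatorname{Tr}|H_0|Q^{2r}$ and $u_r=\operatorname{Tr}|H|Q^{2r}$ we also obtain
$$\operatorname{Tr}WQ=-t_1-u_1 .\tag{III.4}$$

Let $S=1-2\Gamma_\Delta$, so that $Q=\frac12(S_0-S)$. We use the algebra of two projections [ASS]: $q=Q^2$ commutes with $S$ and $S_0$, and
$$\{S_0,Q\}=2q,\qquad\{S,Q\}=-2q,\qquad\{S,S_0\}=2-4q .$$
Hence the parts of $Q^3$ and $S_0q$ which commute with $S$ are $-Sq^2$ and $Sq(1-2q)$. The part of $Q^3$ which commutes with $S_0$ is $S_0q^2$. Inserting $W=H-H_0$ gives
$$\operatorname{Tr}WQ^3=-u_2-t_2,\qquad \operatorname{Tr}WS_0Q^2=u_1-2u_2-t_1 .$$
Together with (III.4),
$$-\operatorname{Tr}WY-\operatorname{Tr}|H_0|N=\tfrac12(t_1+u_1)+\tfrac12u_2\ge-\tfrac12\operatorname{Tr}WQ .$$
Now integrate over the fibers.

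To check (III.3), note that $0\le q\le1$, $Q^c=S_0q$ and $(Q^a)^2=q(1-q)$. Thus $Y^a=(1-\frac q2)Q^a$ and $0\le S_0Y^c=\frac12q(3-q)\le2N$. Moreover
$$N-(Y^a)^2-\tfrac12(Y^c)^2=\tfrac18q^2(1-q)(3-q)\ge0.\qquad\blacksquare$$

Define
$$g_\kappa(\varepsilon,\varepsilon')=\begin{cases}\big(|\varepsilon|+|\varepsilon'|\big)^{-1}&\text{if }\varepsilon\varepsilon'>0,\\[2pt] \kappa\,\big(\sqrt{|\varepsilon|}+\sqrt{|\varepsilon'|}\big)^{-2}&\text{if }\varepsilon\varepsilon'<0 .\end{cases}\tag{III.5}$$
The function $g_0$ is the kernel of the linearized gap equation.

**Theorem III.2 (Quadratic Bound):** Let $(Y,N)$ be a $\kappa$-pair. Let $d/2\le E_n\le|\varepsilon_n|$, and put $E=\sum_nE_n(P_n\oplus\bar P_n)$ and $\tilde\varepsilon_n=E_n\operatorname{sgn}\varepsilon_n$. Then, for every gap function,
$$-\tau(WY)-\tau(EN)\le\sum_{n,m}g_\kappa(\tilde\varepsilon_n,\tilde\varepsilon_m)\,\|\Delta_{nm}\|^2 .\tag{III.6}$$

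**Proof:** Put $y=Y_{12}$. Dropping the diagonal blocks of $Y^a$ gives
$$\tau(E(Y^a)^2)\ge\sum_{\varepsilon_n\varepsilon_m>0}(E_n+E_m)\|y_{nm}\|^2 .$$
For $Y^c$ we keep the diagonal blocks and use positivity. Write $Z=S_0Y^c=\begin{pmatrix}a&b\\b^*&c\end{pmatrix}\ge0$. Here $b_{nm}=\pm y_{nm}$ if $\varepsilon_n\varepsilon_m<0$, and $b_{nm}=0$ otherwise. Then
$$\tau(E(Y^c)^2)=\tau(Ea^2)+\tau(Ec^2)+\sum_{n,m}(E_n+E_m)\|b_{nm}\|^2 .$$
The operators $M=E^{1/4}ZE^{1/4}$ and $\sigma^3M\sigma^3$, with $\sigma^3=1\oplus(-1)$, are positive. Hence $\tau(M\sigma^3M\sigma^3)\ge0$, that is,
$$2\sum_{n,m}\sqrt{E_nE_m}\,\|b_{nm}\|^2\le\|E^{1/4}aE^{1/4}\|^2+\|E^{1/4}cE^{1/4}\|^2\le\tau(Ea^2)+\tau(Ec^2).$$
The last step is $\sqrt{E_nE_{n'}}\le\frac12(E_n+E_{n'})$, applied block by block. By (III.3),
$$\tau(EN)\ge\sum_{n,m}\frac{\|y_{nm}\|^2}{g_\kappa(\tilde\varepsilon_n,\tilde\varepsilon_m)}.$$
Since $\tau(WY)=2\operatorname{Re}\sum_{n,m}\tau(\Delta_{nm}^*y_{nm})$, completing the squares proves (III.6). $\blacksquare$

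**Remark:** As an abstract inequality, (III.6) is sharp. Replace $h$ and $\bar h$ by numbers $\varepsilon>0>\varepsilon'$. The energy gained by $\Gamma_\Delta$ is then
$$\Big(\sqrt{\tfrac14(\varepsilon+\varepsilon')^2+|\Delta|^2}-\tfrac12(\varepsilon-\varepsilon')\Big)_+ ,$$
and the maximum of this quantity divided by $|\Delta|^2$ is exactly $g_1(\varepsilon,\varepsilon')$. For $\varepsilon'=-\varepsilon$ and $|\Delta|\downarrow\varepsilon$, the value $\kappa=2$ is attained as well.

## IV. The Critical Field

### IV.1 The $B=0$ BCS-Equation

The critical temperature is determined by the linear criterion of [HHSS],
$$\lambda\,\Big\|V^{1/2}\,\frac{\tanh\big((p^2/2-\mu)/2T_c\big)}{2(p^2/2-\mu)}\,V^{1/2}\Big\|_\infty=1 .\tag{IV.1}$$
We recall its weak coupling analysis [HSe]. Let $\mathcal V(\varepsilon)$ be the operator on $L^2(\mathbb R^2)$ with kernel
$$V^{1/2}(x)\,J_0\big(\sqrt{2(\varepsilon+\mu)}\,|x-y|\big)\,V^{1/2}(y).$$
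It is locally Lipschitz in $\varepsilon$, and for bounded functions $\theta$,
$$V^{1/2}\theta(p^2/2-\mu)V^{1/2}=\frac1{2\pi}\int_{-\mu}^\infty\theta(\varepsilon)\mathcal V(\varepsilon)\,d\varepsilon .\tag{IV.2}$$
The nonzero eigenvalues of $\mathcal V(0)$ are $\nu_\ell=\int V(x)J_\ell(k_F|x|)^2dx$, where $\ell\in\mathbb Z$ and $k_F=\sqrt{2\mu}$. We assume s-wave pairing:
$$\nu:=\nu_0>\nu_\ell\quad\text{for all }\ell\ne0 .\tag{IV.3}$$
This holds, for example, if $V\neq0$ is supported in $k_F|x|\le1$.

The top eigenvector of $\mathcal V(0)$ is $u=\nu^{-1/2}V^{1/2}J_0(k_F|x|)$. Let $\mathcal U$ be the bounded operator
$$\mathcal U=\frac1{2\pi}\int_{-\mu}^\infty\frac{\mathcal V(\varepsilon)-\mathbf 1(\varepsilon\le\mu)\mathcal V(0)}{2|\varepsilon|}\,d\varepsilon ,$$
and put $c_V=\langle u,\mathcal Uu\rangle$. By (IV.3) and the Cauchy-Schwarz inequality there is a $c>0$ such that, as $L\to\infty$,
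$$L\mathcal V(0)+\mathcal U\le L\nu+c_V+o(1)-cL\big(1-|u\rangle\langle u|\big).\tag{IV.4}$$

As $\lambda\to0$ we have $T_c\to0$. By (IV.2), the operator in (IV.1) is then $\frac1{2\pi}\log\frac{2e^\gamma\mu}{\pi T_c}\,\mathcal V(0)+\mathcal U+o(1)$. Therefore
$$\frac1\lambda=\mathfrak m(B_*)+o(1),\qquad\text{where}\quad\mathfrak m(B)=\frac\nu{4\pi}\log\frac{4e^\gamma\mu}B+c_V .\tag{IV.5}$$

The same expansion holds in a weak field if the energy is cut off at the scale $\omega$. For $K\ge1$ put
$$\theta(\varepsilon)=\frac1{2\max\{|\varepsilon|,K\omega\}},\qquad\theta_n=\theta(\varepsilon_n),\qquad \mathcal A=V^{1/2}\theta(h)V^{1/2},\qquad c_K=\log4K-1+\tfrac\gamma2 .$$
Let $v=V^{1/2}u$ and $v_n=\int v(x)\,l_n(\frac B2|x|^2)\,dx$. The kernel $e^{i\Phi(x,y)}v(x-y)$ defines the operator $v(h)=\sum_nv_nP_n$, and $|v_n|\le\|v\|_{L^1}$.

**Lemma IV.1 (One Particle Operator):** For fixed $K$ and $B\to0$,
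$$\langle u,\mathcal Au\rangle=\mathfrak m(B)-\frac\nu{2\pi}c_K+o(1),\qquad \mathcal A\le\langle u,\mathcal Au\rangle+o(1)-c\log\tfrac1B\,\big(1-|u\rangle\langle u|\big).$$
Moreover $v_n=\sqrt\nu+o(1)$, uniformly for $|\varepsilon_n|\le8K\omega$.

**Proof:** Energies above a fixed $\Lambda$ contribute at most $\|V\|_{L^\infty}/2\Lambda$ to $\mathcal A$, and likewise to (IV.2). For $\varepsilon_n\le\Lambda$ and bounded $r$, a comparison of the power series gives
$$l_n(Br^2/2)=J_0\big(\sqrt{2(\varepsilon_n+\mu)}\,r\big)+O(B).$$
This proves the claim about $v_n$.

Since $\Phi=O(B)$ on the support of $V$, the levels below $\Lambda$ contribute $\frac B{2\pi}\sum_n\theta_n\mathcal V(\varepsilon_n)+O(B\log\frac1B)$ to $\mathcal A$. This Riemann sum differs from its integral by $O(B/\omega)$. Letting $B\to0$ and then $\Lambda\to\infty$, we get
$$\mathcal A=\frac1{2\pi}\Big(1+\log\frac\mu{K\omega}\Big)\mathcal V(0)+\mathcal U+o(1).$$
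Now use (IV.4). $\blacksquare$

### IV.2 The BCS-Equation with Magnetic Field

**Theorem IV.2 (Critical Field):** Let $V\ge0$ be radial, bounded and compactly supported, and assume (IV.3). For all $\delta\in(0,1)$ and $\varphi_*<\infty$ there are $\lambda_0,B_0,c_0>0$ such that the following holds for $0<\lambda\le\lambda_0$, for $0<B\le B_0$ with $d>0$, and for every lattice as in Section II.

**a)** If $\log(B/B_*)\le(1-\delta)\varphi-\delta$, then $\min\mathcal F<0$. The minimum is attained at $\Gamma_\Delta$ for a solution $\Delta\ne0$ of (I.1).

**b)** If $\varphi\le\varphi_*$ and $\log(B/B_*)\ge\max\{\varphi,\pi-2\}+\delta$, then $\mathcal F(\Gamma)>0$ for every state $\Gamma\ne\Gamma_0$.

**c)** If $\varphi\le\varphi_*$ and $\log(B/B_*)\ge\max\{\varphi,2\pi-4\}+\delta$, then $\Delta=0$ is the only solution of (I.1).

**d)** If $\varphi\le\varphi_*$ and $\log(B/B_*)\ge\varphi+\delta$, then $\Delta=0$ is the only solution of (I.1) with $|\Delta(x,y)|\le c_0\sqrt B\,V(x-y)$.

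**Remarks:** **1)** The fields admitted in [L], (II.16), satisfy $d\ge\epsilon B$, so that $\varphi=O(\sqrt B)$. For these fields and small $\lambda$, the ground state is superconducting below $(1-o(1))B_*$ and normal between $3.14\,B_*$ and $B_0$. There is no nonzero solution between $9.81\,B_*$ and $B_0$.

**2)** Let $\lambda\to0$ with $B/B_*\to b$, where $e^{\pi-2}<b<\infty$. Then a) and b) match. The ground state is superconducting if $d\le(1-o(1))d_c$ and normal if $d\ge(1+o(1))d_c$, where
$$d_c=\frac{B^{3/2}}{2\sqrt{\pi\mu}\,\log b}\,.$$

**3)** By d), the threshold $\log(B/B_*)=\varphi$ is sharp for all amplitudes up to a small multiple of $\sqrt B$, whatever the period. For $B$ comparable to $B_*$, this is a fixed fraction of $\Delta_0$.

Parts b), c) and d) rest on the following estimate. Theorem III.2 alone would give the sum of $\varphi$ and $\kappa(\pi-2)$. We obtain their maximum because the first is gained only where the pair field is small, and the second only where it is large.

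**Lemma IV.3 (Upper Bound):** Given $\delta>0$ and $\varphi_*$, there are $B_0,c_1>0$ with the following property. If $B\le B_0$, $\varphi\le\varphi_*$ and $\Delta=V^{1/2}f$, then every $\kappa$-pair satisfies
$$\mathcal E(\Delta;Y,N)\le\Big(\mathfrak m(B)+\frac\nu{4\pi}\big(\max\{\varphi,\kappa(\pi-2)\}+\delta\big)\Big)\|f\|^2 .$$
If $\sup_y\|f_y\|_{L^2}\le c_1\sqrt B$, the maximum may be replaced by $\varphi$.

**Proof:** We use a large $K$ and a small $\eta$, and put
$$\mathcal I=\{n:|\varepsilon_n|\le8K\omega\},\qquad \mathcal J=\{n:\eta\omega<|\varepsilon_n|\le K\omega\}.$$
Constants may depend on $K$ and $\varphi_*$. In this proof, $o(1)$ denotes a quantity which is arbitrarily small if first $\eta$ and then $B$ are chosen small, uniformly in $f$, $Y$ and $N$.

Let $\Psi(y)=\langle u,f_y\rangle$ and $f_y^\perp=f_y-\Psi(y)u$. Split $\Psi=\Psi'+\Psi''$ with $\Psi'=\Psi\,\mathbf 1(|\Psi|\le\eta^2\omega)$. Then
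$$\Delta=v(h)\Psi'+v(h)\Psi''+V^{1/2}f^\perp,\qquad\|f\|^2=\|\Psi'\|^2+\|\Psi''\|^2+\|f^\perp\|^2 .$$

*Step 1: Two parts of $\Delta$ are removed.* Consider first the blocks of $v(h)\Psi'$ with $n,m\in\mathcal J$ and $\varepsilon_n\varepsilon_m<0$. They contribute $\tau(W'P_{\mathcal J}Y^cP_{\mathcal J})$ to $\tau(WY)$, where $W'$ is built from $v(h)\Psi'$ and $P_{\mathcal J}=\sum_{n\in\mathcal J}P_n\oplus\bar P_n$. Since $\|W'\|_\infty\le\|v\|_{L^1}\eta^2\omega$, (III.3) bounds this contribution in modulus by
$$\kappa\|v\|_{L^1}\eta^2\omega\;\tau(P_{\mathcal J}N).$$

Consider next the $(n_0,n_0)$ block of $v(h)\Psi''$. Since $\|Y^a\|_\infty\le1$, the kernel of $P_{n_0}Y_{12}\bar P_{n_0}$ is bounded by $B/2\pi$. This block therefore contributes at most
$$CB\operatorname{av}|\Psi''|\le \frac{CB}{\eta^2\omega}\|\Psi''\|^2=o(1)\|f\|^2 .$$

Let $\tilde\Delta$ be $\Delta$ with these two parts removed. Apply Theorem III.2 to $\tilde\Delta$ with
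$$E_n=|\varepsilon_n|-\kappa\|v\|_{L^1}\eta^2\omega\,\mathbf 1(n\in\mathcal J)\ge(1-C\eta)|\varepsilon_n| .$$
This gives
$$\mathcal E\le\sum_{n,m}g_\kappa(\tilde\varepsilon_n,\tilde\varepsilon_m)\|\tilde\Delta_{nm}\|^2+o(1)\|f\|^2 .\tag{IV.6}$$

*Step 2: High energies.* Here we compare with a sum of one particle operators, as in [FHSS]. For $(n,m)\notin\mathcal I^2$ we have $\tilde\Delta_{nm}=\Delta_{nm}$ and
$$g_\kappa(\tilde\varepsilon_n,\tilde\varepsilon_m)\le\tfrac12(\theta_n+\theta_m).$$
Indeed, if both energies exceed $K\omega$ in modulus, this follows from $g_2\le\frac14(|\varepsilon|^{-1}+|\varepsilon'|^{-1})$. If $|\varepsilon_n|\le K\omega$ and $|\varepsilon_m|>8K\omega$, it follows from $g_2\le2/|\varepsilon_m|$.

Since $\Delta(\cdot,y)=U_yV^{1/2}f_y$, we have
$$\sum_{n,m}\theta_n\|\Delta_{nm}\|^2=\operatorname{av}_y\langle f_y,\mathcal Af_y\rangle .$$
The sum with $\theta_m$ is the same expression for the transposed kernel. Lemma IV.1 and (IV.6) give
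$$\mathcal E\le\Big(\mathfrak m(B)-\frac\nu{2\pi}c_K+o(1)\Big)\|f\|^2-\frac c2\log\frac1B\,\|f^\perp\|^2+\mathcal R,\tag{IV.7}$$
where
$$\mathcal R=\sum_{n,m\in\mathcal I}\Big(g_\kappa(\tilde\varepsilon_n,\tilde\varepsilon_m)\|\tilde\Delta_{nm}\|^2-\tfrac12(\theta_n+\theta_m)\|\Delta_{nm}\|^2\Big).$$

*Step 3: Reduction to pair fields.* All coefficients in $\mathcal R$ are bounded by $C/(|\varepsilon_n|+|\varepsilon_m|)$. Apply Lemma II.3 to each of the three parts of $\Delta$. It shows that deleting $V^{1/2}f^\perp$ changes $\mathcal R$ by at most $C\|f\|\|f^\perp\|$. The negative term in (IV.7) absorbs this, up to $o(1)\|f\|^2$.

By the same lemma, the following changes also cost $o(1)\|f\|^2$:

- replacing $\tilde\varepsilon_n$ by $\varepsilon_n$, and $v_n$ by $\sqrt\nu$;
- deleting the $g_\kappa$-terms with $\varepsilon_n\varepsilon_m<0$ in which one energy is at most $\eta\omega$ in modulus.

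Let $D_K=\{(s,s'):ss'<0,\ |s|,|s'|\le K\}$ and
$$F_K(s,s')=\Big(g_\kappa\,(1-\mathbf 1_{D_K})-\frac1{4\max\{|s|,K\}}-\frac1{4\max\{|s'|,K\}}\Big)\mathbf 1(|s|,|s'|\le8K).$$
The function $g_\kappa$ is homogeneous of degree $-1$. By (II.2), we may therefore replace $\mathcal R$ in (IV.7) by
$$\frac\nu{2\pi}\Big(\frac{B\,\sup_jw^j_{n_0n_0}}{2d}\,\|\Psi'\|^2+\sup_j\Sigma_j(g_\kappa\mathbf 1_{D_K})\,\|\Psi''\|^2+\sup_j\Sigma_j(F_K)\,\|\Psi\|^2\Big).\tag{IV.8}$$

*Step 4: The three coefficients.* By (II.3), the first coefficient is $\frac12\varphi+o(1)$.

For the second, fix $x=s-s'$. The integral of $g_\kappa(s,s-x)$ over the region $s(s-x)<0$ is
$$\kappa\int_0^1\frac{dt}{(\sqrt t+\sqrt{1-t})^2}=\kappa\Big(\frac\pi2-1\Big),$$
independently of $x$. By (II.5), the second coefficient is at most $\frac\kappa2(\pi-2)+o(1)$.

For the third, $I_j(F_K)=\int\rho(x/K)\chi_j(x)^2dx$ with $\rho(x)=\int F_1(s,s-x)\,ds$. The function $\rho$ is bounded outside every neighborhood of zero. For $|x|<1$,
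$$\rho(x)=\log\frac{16-|x|}{|x|}-1-\log8+O(|x|)=\log\frac2{|x|}-1+O(|x|).$$
Hence there is an $a>0$, depending only on $\delta$, such that
$$\rho(x)\le\log\frac2a-1+\frac\delta8+\frac12\log\Big(1+\frac{a^2}{x^2}\Big)\qquad\text{for all }x.$$
The last logarithm equals $\int_0^\infty e^{-bx^2}(1-e^{-ba^2})\,db/b$, a positive superposition of Gaussians. By Mehler's formula,
$$\sum_jz^j\int e^{-bx^2}\chi_j^2\,dx=(1+b)^{-1/2}(1-z)^{-1/2}\Big(1-z\,\frac{1-b}{1+b}\Big)^{-1/2}.$$
No coefficient of this series exceeds the zeroth one, $(1+b)^{-1/2}$. So the integral of the majorant against $\chi_j^2$ is largest for $j=0$. Using $-\int\chi_0^2\log|x|\,dx=\log2+\frac\gamma2$, we find
$$\sup_jI_j(F_K)\le c_K+\frac\delta8+\frac12\int\chi_0^2\log\Big(1+\frac{x^2}{a^2K^2}\Big)dx .$$
Fix $K$ so large that the last term is at most $\delta/8$. Since $c_K>0$, (II.5) bounds the third coefficient by $c_K+\frac\delta4+o(1)$.

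Inserting the three bounds into (IV.7) and (IV.8) yields
$$\mathcal E\le\Big(\mathfrak m(B)+\frac{\nu\delta}{8\pi}+o(1)\Big)\|f\|^2+\frac\nu{4\pi}\Big(\varphi\|\Psi'\|^2+\kappa(\pi-2)\|\Psi''\|^2\Big).$$
Now choose $\eta$ and then $B_0$. If $\sup_y\|f_y\|_{L^2}\le\eta^2\omega$, then $\Psi''=0$, which proves the last statement. $\blacksquare$

**Proof of Theorem IV.2 b), c), d):** Suppose $\mathcal F(\Gamma)\le0$. Put $f=-\lambda V^{1/2}\alpha$ and $\Delta=V^{1/2}f$. Then $\tau(WQ)=-2\|f\|^2/\lambda$, so the $1$-pair of $\Gamma$ satisfies
$$\mathcal E=\|f\|^2/\lambda-\mathcal F(\Gamma)\ge\|f\|^2/\lambda .$$
Under the hypothesis of b), (IV.5) and Lemma IV.3 with $\delta/2$ in place of $\delta$ show that this is possible only for $f=0$. Then (III.2) and (III.1) give $Q=0$.

If $\Delta$ solves (I.1), put $f=-\lambda V^{1/2}\alpha_\Delta$. By Lemma III.1, a $2$-pair satisfies $\mathcal E\ge-\frac12\tau(WQ)=\|f\|^2/\lambda$. Under the hypothesis of c), Lemma IV.3 again forces $f=0$.

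In case d) we have $\|f_y\|_{L^2}\le c_0\sqrt B\,\|V\|_{L^1}^{1/2}$, and the last statement of Lemma IV.3 applies if $c_0$ is small. $\blacksquare$

### IV.3 The Superconducting Solution

It remains to prove part a). Let $\Psi$ be a normalized pair field in the level $j=0$, which is a bounded function. Put $f_y=\Psi(y)u$ and $\Delta=V^{1/2}f=v(h)\Psi$, so that $\|f\|=1$.

**Lemma IV.4 (Lower Bound):** For every $\delta>0$ and sufficiently small $B$,
$$\mathcal X:=\sum_{n,m}g_0(\varepsilon_n,\varepsilon_m)\|\Delta_{nm}\|^2\ge\mathfrak m(B)+\frac\nu{4\pi}\big((1-\delta)\varphi-\delta\big).$$

**Proof:** By Lemma II.1,
$$\mathcal X-\langle u,\mathcal Au\rangle=\frac B{2\pi}\sum_{n,m}v_n^2\,w^0_{nm}\big(g_0(\varepsilon_n,\varepsilon_m)-\theta_n\big).$$
For $|\varepsilon_n|>K\omega$ one has $g_0-\theta_n\ge-|\varepsilon_m-\varepsilon_n|/2\varepsilon_n^2$, whatever the sign of $\varepsilon_m$. By the third bound in (II.3), these terms contribute at least $-C/K-o(1)$, with $C$ independent of $K$.

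For $|\varepsilon_n|\le K\omega$, the terms with $\theta_n$ sum to $-\frac\nu{2\pi}+o(1)$. The $g_0$-term with $n=m=n_0$ is $\frac\nu{4\pi}(1+o(1))\varphi$. Of the other $g_0$-terms we keep those with $|\varepsilon_m|\le2K\omega$. By Lemma II.2 they contribute at least
$$\frac\nu{2\pi}\int_{|x|\le K}\chi_0(x)^2\,\frac12\log\frac{4K^2-x^2}{x^2}\,dx-o(1).$$
The integral differs from $c_K+1$ by a quantity which tends to zero as $K\to\infty$. Choose $K$ large and then $B$ small, and use Lemma IV.1. $\blacksquare$

**Proof of Theorem IV.2 a):** By (IV.5) and Lemma IV.4 with $\delta/2$, we have $\lambda\mathcal X>1$. Choose $M$ such that the partial sum $\mathcal X_M$ over $n,m\le M$ still obeys $\lambda\mathcal X_M>1$. Put
$$y=-\sum_{n,m\le M}g_0(\varepsilon_n,\varepsilon_m)\Delta_{nm},\qquad Y=\begin{pmatrix}0&y\\y^*&0\end{pmatrix}.$$
The operator $Y$ is bounded and anticommutes with $S_0$. Therefore
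$$\Gamma_t=\Gamma_0+\tfrac12\sin2tY+S_0\sin^2tY$$
is a projection. Its kinetic energy is at most $t^2\tau(|H_0|Y^2)=t^2\mathcal X_M$, and
$$\|V^{1/2}\alpha_t\|\ge|\tau(\Delta^*\alpha_t)|=t\mathcal X_M+O(t^2).$$
Thus $\mathcal F(\Gamma_t)\le t^2\mathcal X_M(1-\lambda\mathcal X_M)+O(t^3)$, which is negative for small $t>0$.

Next we show that a minimizer exists. With $N=S_0Q^c$ we have $\|\alpha\|^2\le\tau(N)$ and $N\le1$. Only finitely many levels lie below any given energy, so $\mathcal F\ge\frac12\tau(|H_0|N)-C$, where $C$ may now depend on $\lambda$ and $B$. Along a minimizing sequence, (III.1) shows that the kernels $\alpha$ are bounded in $H^1_{\rm loc}(\mathbb R^4)$. By periodicity and Rellich's theorem, $V^{1/2}\alpha$ converges along a subsequence. The kinetic energy is weak-$*$ lower semicontinuous, so a weak-$*$ limit point $\Gamma$ is a minimizer.

From now on let $\Delta=-\lambda V\alpha$ belong to this minimizer. It is nonzero because $\mathcal F(\Gamma)<0$. For every state $\Gamma'$,
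$$\mathcal F(\Gamma')=\ell(\Gamma')+\lambda\|V^{1/2}\alpha\|^2-\lambda\|V^{1/2}(\alpha'-\alpha)\|^2,\tag{IV.9}$$
where $\ell(\Gamma')=\tau(|H_0|S_0Q'^c)+\tau(WQ')$.

The functional $\ell$ is minimized by $\Gamma_\Delta$. To see this, suppose first that $Q'$ involves finitely many levels, and work in an eigenbasis of $H_\Delta$ in one fiber. With $Q=\Gamma_\Delta-\Gamma_0$,
$$\operatorname{Tr}H_\Delta Q'=\sum_kE_kQ'_{kk}\ge\sum_kE_kQ_{kk}=-\operatorname{Tr}|H_\Delta|Q^2 .$$
By (III.4), the right side is the contribution of this fiber to $\ell(\Gamma_\Delta)$. General states are reached by truncating $Q'$ to the levels $n\le M$ and letting $M\to\infty$.

Hence (IV.9) gives
$$\mathcal F(\Gamma)\le\mathcal F(\Gamma_\Delta)\le\mathcal F(\Gamma)-\lambda\|V^{1/2}(\alpha_\Delta-\alpha)\|^2 .$$
So $\Gamma_\Delta$ is a minimizer and $V\alpha_\Delta=V\alpha$, which is (I.1). $\blacksquare$

## References

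[ASS] J. Avron, R. Seiler, B. Simon, The Index of a Pair of Projections, J. Funct. Anal. 120, 1994, 220-237.

[B] S. R. Bahcall, Non-perturbative Effects Near the Upper Critical Field in Type-II Superconductors, arXiv:cond-mat/9606179.

[BBHS] V. Bach, J.-M. Barbaroux, B. Helffer, H. Siedentop, On the Stability of the Relativistic Electron-Positron Field, Commun. Math. Phys. 201, 1999, 445-460.

[CS] I. Chenn, I. M. Sigal, On the Bogolubov-de Gennes Equations of Superconductivity, arXiv:1701.06080.

[DHM] A. Deuchert, C. Hainzl, M. Maier, Microscopic Derivation of Ginzburg-Landau Theory and the BCS Critical Temperature Shift in a Weak Homogeneous Magnetic Field, arXiv:2105.05623.

[FHL] R. L. Frank, C. Hainzl, E. Langmann, The BCS Critical Temperature in a Weak Homogeneous Magnetic Field, J. Spectr. Theory 9, 2019; arXiv:1706.05686.

[FHSS] R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, Microscopic Derivation of Ginzburg-Landau Theory, J. Amer. Math. Soc. 25, 2012, 667-713.

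[GG] L. W. Gruenberg, L. Gunther, Effect of Orbital Quantization on the Critical Field of Type-II Superconductors, Phys. Rev. 176, 1968, 606.

[HaS] U. Haagerup, H. Schlichtkrull, Inequalities for Jacobi Polynomials, Ramanujan J. 33, 2014, 227-246; arXiv:1201.0495.

[HHSS] C. Hainzl, E. Hamza, R. Seiringer, J. P. Solovej, The BCS Functional for General Pair Interactions, Commun. Math. Phys. 281, 2008, 349-367.

[HSe] C. Hainzl, R. Seiringer, Critical Temperature and Energy Gap for the BCS Equation, Phys. Rev. B 77, 2008, 184517.

[HW] E. Helfand, N. R. Werthamer, Temperature and Purity Dependence of the Superconducting Critical Field $H_{c2}$. II, Phys. Rev. 147, 1966, 288.

[L] D. Lehmann, A Microscopic Derivation of the Critical Magnetic Field in a Superconductor, arXiv:cond-mat/9604183.

[MAN] A. H. MacDonald, H. Akera, M. R. Norman, Quantum Mechanics and Superconductivity in a Magnetic Field, arXiv:cond-mat/9211019.

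[RT] M. Rasolt, Z. Tešanović, Theoretical Aspects of Superconductivity in Very High Magnetic Fields, Rev. Mod. Phys. 64, 1992, 709.

[Sz] G. Szegő, Orthogonal Polynomials, 4th edition, American Mathematical Society, 1975.
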